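\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[height=22.5cm, width=15.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lie}[1]{{\mathfrak{#1}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Aut}{Aut}

\title[The Miebach--Oeljeklaus manifolds]{The Miebach--Oeljeklaus manifolds via
quadratic extensions of totally real fields}
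\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain the compact non-K\"ahler manifolds of Miebach and Oeljeklaus from two
explicit formulas and deduce their analytic properties from the theorems of
Liouville and Stokes. The argument also shows that they contain no complex
hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the main result of Miebach and
Oeljeklaus~\cite{MO}, namely the existence and the properties of their
higher-dimensional analogues of the Inoue surfaces $S^{(+)}$ of~\cite{In}.

Let $d\geq1$ and let $\HH$ be the upper half plane. To a totally real field of
degree $2d$ with a primitive reciprocal unit, \cite{MO} attaches an irreducible
cocompact discrete subgroup $\Gamma$ of a solvable Lie group acting simply
transitively on $\C^d\times\HH^d$. The quotient $X$ is a compact complex manifold
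of dimension $2d$. It is not K\"ahler, has no non-zero closed holomorphic
$1$-form, has Kodaira dimension $-\infty$ and algebraic dimension zero, and its
Poincar\'e polynomial is $(1+q+q^3+q^4)^d$. The group $\Aut^0(X)$ is $(\C^*)^d$.
It acts freely, its orbits form a transversely hyperbolic foliation $\mathcal F$
invariant under $\Aut(X)$, and their closures are the Levi-flat fibers of a map
onto a real torus. For $d\geq2$ the group $\Aut(X)$ has infinitely many
components, and for $d=2$ it contains elements which are Anosov along
$\mathcal F$. We prove all these statements, for all these manifolds.

In~\cite{MO} the group $\Gamma$ is extracted from a free nilpotent Lie algebra by
eigenspace decompositions and the theory of rational structures. We use instead
the involution of the field which inverts the reciprocal unit, and simply write
$\Gamma$ down, see~\eqref{Eqn:maps}. The algebraic dimension is computed
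in~\cite{MO} with Cartan's quotient theorem, the Albanese map and Sommese's fixed
point theorem. We replace these by integrating $d$ explicit exact forms. Besides
textbook facts, we quote only Hattori's theorem. It serves for the Betti numbers
alone, where \cite{MO} quotes a result of the same kind.

The proof yields more than it was designed for: $X$ contains no complex
hypersurface, and the Anosov property holds for every $d\geq2$. The case $d\geq3$
of the latter was left open in~\cite{MO}.

Several of the ideas are borrowed. For $d=1$ our formulas are a special case of
Inoue's, and Petcu~\cite{P2} has described the surfaces $S^{(+)}$ by means of real
quadratic fields. Lattices in products of Heisenberg groups coming from number
fields go back to the Borel--Smale example~\cite{Sm}. Combining Liouville's
theorem with a density statement is standard in this subject,
see~\cite{In,OT,P1}. The use of an exact semipositive form to make subvarieties
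tangent to a foliation is due, for Oeljeklaus--Toma manifolds, to Ornea and
Verbitsky~\cite{OV}, see also~\cite{Ve}; we adapt it to forms of bidegree
$(2d-1,2d-1)$. Hypersurfaces were excluded by other methods in~\cite{BO} for
Oeljeklaus--Toma manifolds and in~\cite{P1} for a different generalization of
$S^{(+)}$.

\section{The construction}

We first describe the Lie group, then three lattices attached to a quadratic
extension, and then the discrete subgroup built from them.
Section~\ref{Subs:comparison} checks that we obtain all the manifolds
of~\cite{MO}; nothing else depends on it.

\subsection{A solvable group acting on $\C^d\times\HH^d$}

Products, quotients, logarithms and inequalities in $\R^d$ and $\C^d$ are
understood componentwise. Let $G$ be the group of automorphisms of
$M:=\C^d\times\HH^d$ of the form
\begin{equation*}
g(z,w)=(z+aw+c,\ tw+b),\qquad a,b,c,t\in\R^d,\quad t>0.
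\end{equation*}
Thus $G=S^d$, where $S$ is the group of real matrices
$\left(\begin{smallmatrix}1&a&c\\0&t&b\\0&0&1\end{smallmatrix}\right)$ with $t>0$.
The subgroup $N$ given by $t=1$ is a product of $d$ Heisenberg groups. Since
$g(0,i)=(c+ia,b+it)$, the group $G$ acts simply transitively on $M$, which gives
it a left-invariant complex structure. The $N$-orbits are the sets
\begin{equation*}
M_t:=\{\Im w=t\}=\C^d\times(\R^d+it).
\end{equation*}

\subsection{Three lattices associated with a quadratic extension}

Let $K$ be a totally real field of degree $2d$ with an automorphism $x\mapsto x'$
of order two, and let $F$ be the fixed field. Such fields exist for every $d$:
for a prime $\ell\equiv1\bmod 4d$, take the subfield of degree $2d$ of the cyclic
field $\Q(\cos(2\pi/\ell))$.

Extend the $d$ embeddings of $F$ to embeddings
$\sigma_1,\dotsc,\sigma_d\colon K\to\R$, and \emph{identify $x\in K$ with
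$(\sigma_1(x),\dotsc,\sigma_d(x))\in\R^d$}. Then $(x,x')\in\R^{2d}$ is the list of
all conjugates of $x$. Write $\OO_K$ for the ring of integers and $\OO_K^{*,+}$
for the group of totally positive units. Fix a non-zero ideal $I\subset\OO_K$,
for instance $\OO_K$ itself, and put
\begin{equation*}
C:=\sum_{x,y\in I}\Z\cdot\tfrac12(x'y-xy'),\qquad
U:=\{u\in\OO_K^{*,+};\ uu'=1\}.
\end{equation*}
By a lattice in a real vector space we mean a discrete subgroup of maximal rank.

\begin{lem}\label{Lem:lattices}
The groups $\{(x,x');\ x\in I\}\subset\R^{2d}$, $C\subset\R^d$ and
$\log U\subset\R^d$ are lattices, and $\OO_K^{*,+}/U\cong\Z^{d-1}$. There exists
$u\in U$ with $0<u<1$, and $I$ is dense in $\R^d$.
\end{lem}

\begin{proof}
The first group is the Minkowski lattice of $I$, see~\cite[I.5]{Ne}. The elements
of $C$ lie in $\frac12\OO_K$ and satisfy $c'=-c$, so $C$ is discrete. If
$0\neq m\in I\cap\Z$, then $C$ contains the vectors $\frac m2(y-y')$, $y\in I$,
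and these span $\R^d$.

By Dirichlet's unit theorem~\cite[I.7]{Ne}, the map
$\eps\mapsto(\log\eps,\log\eps')$ embeds $\OO_K^{*,+}$ as a discrete subgroup of
rank $2d-1$ in $\R^{2d}$, and $\OO_F^{*,+}\cong\Z^{d-1}$. The norm
$\eps\mapsto\eps\eps'$ from $\OO_K^{*,+}$ to $\OO_F^{*,+}$ has kernel $U$, and its
image contains all squares. Hence the image is isomorphic to $\Z^{d-1}$ and $U$
has rank $d$. Since $\log u'=-\log u$ on $U$, the group $\log U$ is discrete in
$\R^d$.

Being a lattice, $\log U$ meets the open negative orthant, which gives $u$.
Projecting the Minkowski lattice, we find $R$ such that every point of $\R^d$ is
within distance $R$ of $I$ in the maximum norm. As $u^kI=I$, the same holds with
$R\|u\|^k$ in place of $R$, and $\|u\|^k\to0$.
\end{proof}

\subsection{The cocompact discrete subgroup}

For $x\in I$, $c\in C$ and $\eps\in\OO_K^{*,+}$ define
\begin{equation}\label{Eqn:maps}
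n_{x,c}(z,w):=\bigl(z+x'w+\tfrac12xx'+c,\ w+x\bigr),\qquad
\varphi_\eps(z,w):=(\eps\eps'z,\ \eps w).
\end{equation}
Substitution gives
\begin{equation}\label{Eqn:relations}
n_{x,c}\,n_{y,e}=n_{x+y,\ c+e+\frac12(x'y-xy')},\qquad
\varphi_\eps\,n_{x,c}\,\varphi_\eps^{-1}=n_{\eps x,\ \eps\eps'c}.
\end{equation}
We have $\eps I=I$ and therefore $\eps\eps'C=C$. So the $n_{x,c}$ form a subgroup
$\Gamma_N$ of $N$ which is normalized by every $\varphi_\eps$. For $u\in U$ the
map $\varphi_u$ lies in $G$, and we obtain the subgroup
\begin{equation*}
\Gamma:=\{n_{x,c}\,\varphi_u;\ x\in I,\ c\in C,\ u\in U\}
\cong U\ltimes\Gamma_N
\end{equation*}
of $G$.

\begin{prop}\label{Prop:cocompact}
The group $\Gamma$ is discrete and cocompact in $G$, and $\Gamma_N$ acts
cocompactly on each $M_t$. Hence $X:=\Gamma\backslash G=\Gamma\backslash M$ is a
compact complex manifold of dimension $2d$.
\end{prop}

\begin{proof}
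If $n_{x,c}\varphi_u$ is close enough to the identity, then
Lemma~\ref{Lem:lattices} gives successively $u=1$, $(x,x')=0$ and $c=0$. So
$\Gamma$ is discrete. Now consider the global real coordinates
\begin{equation*}
\log\Im w\in\R^d,\qquad (\Re w,\ \Im z/\Im w)\in\R^{2d},\qquad \Re z\in\R^d
\end{equation*}
on $M$. The map $\varphi_u$ translates the first by $\log u$. The map $n_{x,0}$
fixes the first and translates the second by $(x,x')$. The map $n_{0,c}$ fixes the
first two and translates the third by $c$. By Lemma~\ref{Lem:lattices}, three such
steps move any point of $M$ into a fixed compact set, and the last two do the same
inside $M_t$.
\end{proof}

Put $K^-:=\{c\in K;\ c'=-c\}=\Q C$. The element $n_{x,c}$ is the exponential of
$\left(\begin{smallmatrix}0&x'&c\\0&0&x\\0&0&0\end{smallmatrix}\right)$. Hence the
rational Lie algebra spanned by $\log\Gamma_N$ is
\begin{equation*}
\lie n_\Q=K\oplus K^-,\qquad [(x,c),(y,e)]=(0,\ x'y-xy').
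\end{equation*}
The first statement of the next proposition is irreducibility in the sense
of~\cite{MO}.

\begin{prop}\label{Prop:irreducible}
The Lie algebra $\lie n_\Q$ is not a direct sum of two non-zero ideals. Moreover,
$\Gamma$ projects injectively to each factor of $G=S^d$.
\end{prop}

\begin{proof}
For $x\neq0$ and $e\in K^-$, the element $y=e/(2x')$ satisfies $x'y-xy'=e$. So
every ideal either lies in $K^-$ or contains $K^-$. In a decomposition
$\lie n_\Q=\lie a\oplus\lie b$ one summand, say $\lie a$, does not lie in $K^-$
and thus contains it. Then $\lie b\cap K^-=0$, and the same alternative forces
$\lie b=0$. The second statement holds because each $\sigma_j$ is injective.
\end{proof}

\subsection{Comparison with the construction from reciprocal units}
\label{Subs:comparison}

The datum in~\cite{MO} is a totally real field $K$ of degree $2d$ generated by a
unit $u_0\in\OO_K^{*,+}$ which is conjugate to $u_0^{-1}$. Then
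$u_0\mapsto u_0^{-1}$ defines an automorphism $x\mapsto x'$ of order two. Take
$I=\OO_K$.

The rational Lie algebra of~\cite{MO} is $K\oplus(\bigwedge^2_\Q K)/W_2$ with the
bracket induced by $\wedge$, where $W_2$ is the $u_0$-stable complement of the
fixed space of $u_0$, that is, the image of $u_0-1$. The conjugates of $u_0$ are
distinct and form $d$ reciprocal pairs, so $W_2$ has codimension $d$. The map
$x\wedge y\mapsto x'y-xy'$ onto $K^-$ is $u_0$-invariant and therefore has kernel
$W_2$. Thus this Lie algebra is our $\lie n_\Q$. A unit $\eps$ acts on its center
$K^-$ by $\eps\eps'$, so the group $\Gamma_A$ of~\cite{MO}, formed by the totally
positive units acting trivially on the center, is $U$. The nilpotent lattice
of~\cite{MO} is generated by $\exp(\OO_K\oplus2C)$. It equals $\Gamma_N$, since
$n_{x,0}\,n_{y,0}\,n_{-x-y,0}=n_{0,\frac12(x'y-xy')}$.

Finally, the realization of this group in $G$ depends on a basis of eigenvectors
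of $u_0$. Ordering the basis amounts to choosing the $\sigma_j$. Rescaling it
conjugates $\Gamma$ by a map $\Phi(z,w)=(\lambda\mu z,\mu w)$ with
$\lambda,\mu\in(\R^*)^d$. By density there is $m\in\OO_K$ with $m\mu>0$. Define
$\varphi_m$ by~\eqref{Eqn:maps}. Then $\Phi\varphi_m^{-1}$ is an automorphism of
$M$, and by~\eqref{Eqn:relations} it conjugates our group for the ideal $m\OO_K$
to $\Phi\Gamma\Phi^{-1}$. Hence every manifold of~\cite{MO} is one of ours.

\begin{rem}
Conversely, every field $K$ considered here has a primitive reciprocal unit. The
unit groups of its finitely many proper subfields have rank less than $d$, so they
cannot cover $U\cong\Z^d$.
\end{rem}

\section{Properties of the quotient manifolds}

Throughout this section $X=\Gamma\backslash M$ is the manifold of
Proposition~\ref{Prop:cocompact}. Tensors on $X$ are identified with
$\Gamma$-invariant tensors on $M$.

\subsection{The foliation $\mathcal F$, its leaf closures and the Kodaira
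dimension}

The translations of $z$ by vectors $s\in\C^d$ commute with $G$. If
$n_{x,c}\varphi_u(z,w)=(z+s,w)$ at some point, then $uw+x=w$, hence $u=1$, $x=0$
and $s=c$. Therefore
\begin{equation*}
T:=\C^d/C\cong(\C^*)^d
\end{equation*}
acts freely and holomorphically on $X$. Its orbits are the images of the sets
$\C^d\times\{w\}$. They form a holomorphic foliation $\mathcal F$, which is
transversely hyperbolic because $\Gamma$ acts on $\HH^d$ by isometries.

The function $\log\Im w$ induces a fiber bundle $p\colon X\to\R^d/\log U$. Its
fibers $\Gamma_N\backslash M_t\cong\Gamma_N\backslash N$ are generic Levi-flat
CR-submanifolds, as one sees from $M_t=\C^d\times(\R^d+it)$. The coordinates in the
proof of Proposition~\ref{Prop:cocompact} exhibit them as $(S^1)^d$-bundles over
$(S^1)^{2d}$.

\begin{prop}\label{Prop:closure}
The closure of each $T$-orbit is a fiber of $p$, and the only $T$-invariant closed
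analytic subsets of $X$ are $\emptyset$ and $X$. Every $\Gamma_N$-invariant
holomorphic function on $M$ is constant.
\end{prop}

\begin{proof}
Let $t=\Im w$. By Lemma~\ref{Lem:lattices} the set
$\Gamma_N\cdot(\C^d\times\{w\})=\C^d\times(w+I)$ is dense in $M_t$, which is the
first claim. As $M_t$ contains a translate of $\R^{2d}\subset\C^{2d}$, the identity
theorem shows that no proper closed analytic subset of $M$ contains $M_t$. This
gives the second claim.

A $\Gamma_N$-invariant holomorphic function is bounded on $M_t$ by
Proposition~\ref{Prop:cocompact}. It is therefore constant on $\C^d\times\{w\}$ by
Liouville's theorem, hence on $M_t$ by density, hence on $M$.
\end{proof}

\begin{cor}
The Kodaira dimension of $X$ is $-\infty$.
\end{cor}

\begin{proof}
Write a holomorphic $m$-canonical form, $m\geq1$, as
$f\cdot(dz_1\wedge\dotsb\wedge dw_d)^{\otimes m}$. The maps $n_{x,c}$ have
Jacobian $1$, so $f$ is constant. For $u\in U$ with $0<u<1$ the Jacobian of
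$\varphi_u$ lies strictly between $0$ and $1$, so $f=0$.
\end{proof}

\subsection{The identity component of the automorphism group}

Recall that the automorphism group of a compact complex manifold is a complex Lie
group whose Lie algebra is the space of holomorphic vector fields~\cite{BM}.

\begin{prop}\label{Prop:aut0}
The fields $\partial/\partial z_1,\dotsc,\partial/\partial z_d$ form a basis of the
holomorphic vector fields on $X$. Consequently $\Aut^0(X)=T\cong(\C^*)^d$, and
$\Aut(X)$ preserves $\mathcal F$.
\end{prop}

\begin{proof}
A holomorphic vector field is a map $(f,h)\colon M\to\C^d\times\C^d$, and its
invariance under $\gamma=n_{x,c}\varphi_u$ means
\begin{equation*}
f\circ\gamma=f+ux'h,\qquad h\circ\gamma=uh.
\end{equation*}
Taking $u=1$, we see from Proposition~\ref{Prop:closure} that $h$ is constant.
Taking $0<u<1$ gives $h=0$. Then $f$ is invariant and hence constant. So the
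connected subgroup $T$ of $\Aut^0(X)$ has full dimension. Being normal in
$\Aut(X)$, it has its orbits permuted by all automorphisms.
\end{proof}

\subsection{Further components and the Anosov property for all $d\geq2$}

Each $\varphi_\eps$ with $\eps\in\OO_K^{*,+}$ normalizes $\Gamma$. This gives an
action of $\OO_K^{*,+}/U\cong\Z^{d-1}$ on $X$.

\begin{prop}\label{Prop:anosov}
Let $\eps\in\OO_K^{*,+}\setminus U$. Then $\varphi_\eps\notin\Aut^0(X)$, and the
tangent bundle of $\mathcal F$ is the direct sum of two non-zero invariant
subbundles, one uniformly contracted and the other uniformly expanded by
$\varphi_\eps$. In particular, $\Aut(X)$ has infinitely many components if
$d\geq2$.
\end{prop}

\begin{proof}
The fields $\partial/\partial z_j$ trivialize the tangent bundle of $\mathcal F$
and are fixed by $\Aut^0(X)=T$, whereas $\varphi_\eps$ multiplies
$\partial/\partial z_j$ by the constant $\sigma_j(\eps\eps')>0$. None of these
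constants equals $1$, because $\eps\eps'\neq1$ and $\sigma_j$ is injective. Their
product is the norm of $\eps$, which is $1$. So some are smaller and the others
larger than $1$.
\end{proof}

\subsection{The Betti numbers of $X$}

Hattori's theorem~\cite{Ha} states that
$H^*(\Gamma\backslash G,\R)\cong H^*(\lie g)$ for every cocompact discrete subgroup
$\Gamma$ of a simply-connected solvable Lie group $G$ whose adjoint operators have
only real eigenvalues. It applies to our group of real triangular matrices. Let
$\lie s$ be the Lie algebra of $S$.

\begin{prop}
We have $H^*(X,\R)\cong H^*(\lie g)\cong H^*(\lie s)^{\otimes d}$, and the
Poincar\'e polynomial of $X$ is $(1+q+q^3+q^4)^d$. In particular, the Euler
characteristic of $X$ vanishes.
\end{prop}

\begin{proof}
By the K\"unneth formula it remains to compute $b_k:=\dim H^k(\lie s)$. We have
$b_0=1$, and $b_1=1$ since $[\lie s,\lie s]$ is the Heisenberg algebra. Poincar\'e
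duality on the surface obtained for $d=1$ gives $b_3=b_4=1$. Finally
$\sum(-1)^kb_k=\sum(-1)^k\binom4k=0$, so $b_2=0$.
\end{proof}

\subsection{Exact semipositive forms and the non-K\"ahler property}

Write $t_j=\Im w_j$ and consider the forms
\begin{equation*}
\beta_j:=\frac{d\Re w_j}{t_j},\qquad
\omega_j:=d\beta_j=\frac{i\,dw_j\wedge d\bar w_j}{2t_j^2},\qquad
v_j:=\frac i2\,dz_j\wedge d\bar z_j\wedge\omega_j.
\end{equation*}
They are $G$-invariant; for $v_j$ this holds because $G$ changes $dz_j$ only by a
multiple of $dw_j$. Moreover $v_j$ is closed, being a form of top degree on the
$j$-th factor $\C\times\HH$. Hence
\begin{equation*}
\Omega_j:=\omega_j\wedge\bigwedge_{k\neq j}v_k
=d\Bigl(\beta_j\wedge\bigwedge_{k\neq j}v_k\Bigr)
\end{equation*}
is an \emph{exact} form on $X$. If $\pi_j\colon M\to\C^{2d-1}$ forgets the
coordinate $z_j$ and $\mathrm{vol}$ is the Euclidean volume form, then
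\begin{equation}\label{Eqn:Omega}
\Omega_j=(t_1\dotsm t_d)^{-2}\,\pi_j^*\mathrm{vol}.
\end{equation}

\begin{prop}
The manifold $X$ is not K\"ahler, and every closed holomorphic $1$-form on $X$
vanishes.
\end{prop}

\begin{proof}
For a closed real $(1,1)$-form $\kappa$ on $X$, Stokes' theorem gives
$\int_X\kappa\wedge\Omega_j=0$. By~\eqref{Eqn:Omega} the integrand is a positive
volume form times the coefficient of $i\,dz_j\wedge d\bar z_j$ in $\kappa$. For a
K\"ahler form this coefficient would be positive, which is impossible.

If $\alpha=\sum(f_j\,dz_j+h_j\,dw_j)$ is closed and holomorphic, take
$\kappa=i\alpha\wedge\bar\alpha$. The coefficient is $|f_j|^2$, so all $f_j$
vanish. The $h_j$ are then $\Gamma_N$-invariant, hence constant, and invariance
under $\varphi_u$ with $0<u<1$ gives $h_j=0$.
\end{proof}

\subsection{Hypersurfaces and the algebraic dimension of $X$}

We use Stokes' theorem for analytic sets~\cite{Le}: if $D$ is a closed analytic
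subset of pure dimension $k$ in a compact complex manifold and $\eta$ is a smooth
$(2k-1)$-form on the manifold, then $d\eta$ is integrable over the regular part
$D_{\mathrm{reg}}$, with integral zero.

\begin{thm}\label{Thm:main}
The manifold $X$ contains no complex hypersurface. In particular, it has only
constant meromorphic functions, so its algebraic dimension is zero.
\end{thm}

\begin{proof}
Suppose that $D\subset X$ is a non-empty closed analytic subset of pure
codimension one, and let $\widetilde D\subset M$ be its preimage.
By~\eqref{Eqn:Omega} the restriction of $\Omega_j$ to a complex tangent hyperplane
is non-negative, and it is zero exactly when the hyperplane contains
$\partial/\partial z_j$, which spans the kernel of $d\pi_j$. Since $\Omega_j$ is
exact, $\int_{D_{\mathrm{reg}}}\Omega_j=0$. Thus $\partial/\partial z_j$ is tangent
to $D_{\mathrm{reg}}$ everywhere.

The line in direction $z_j$ through a regular point of $\widetilde D$ therefore
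meets $\widetilde D$ in a set containing a disc, so it lies in $\widetilde D$. As
regular points are dense and $j$ is arbitrary, $D$ is $T$-invariant. This
contradicts Proposition~\ref{Prop:closure}.

The polar set of a meromorphic function is empty or a hypersurface. Hence every
meromorphic function on $X$ is holomorphic, and so constant.
\end{proof}

\begin{rem}
Subvarieties of higher codimension can occur, which answers another question
of~\cite{MO}. Let $d\geq2$ and $K=F(\sqrt r)$, where $r$ is a prime with
$\sqrt r\notin F$. Take $I=\OO_K$ and $\sigma_j(\sqrt r)=\sqrt r$ for all $j$. The
groups $I$, $C$, $U$ contain the corresponding groups of $\Q(\sqrt r)$. So the
diagonal $\C\times\HH\to M$ induces a holomorphic immersion of an Inoue surface
into $X$, whose image is a compact analytic surface.
\end{rem}

\end{document}
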